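\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\re}{\rho_{\e}}
\newcommand{\ue}{u_{\e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jU}{\langle U\rangle}

\subjclass{Primary: 35Q35; Secondary: 76N10, 35D30.}
\keywords{Navier--Stokes--Korteweg equations, weak solutions, vacuum, virial identity.}

\begin{document}

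\title[A short existence proof for the 1D NSK equations]{A short existence proof for the one-dimensional Navier--Stokes--Korteweg equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Antonelli, Bresch and Spirito: the periodic one-dimensional Navier--Stokes--Korteweg equations with viscosity $\rho^\alpha$ and capillarity $\rho^\beta$ have global weak solutions when $\alpha>1/2$ and $2\alpha-3\le\beta<2\alpha-1$. Approximate solutions come from Galerkin's method in mass coordinates, with the coefficients frozen near the vacuum. A virial identity bounds $\rho|u|^{5/2}$ in $L^1$, so that one can pass to the limit directly in the equations. Neither smooth solutions nor a renormalization of the velocity are needed. An appendix removes the hypothesis $2\gamma>\alpha$ on the pressure exponent.
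\end{abstract}

\maketitle

\section{Introduction}
Fix $T>0$ and $\gamma>1$, and put $\T=\R/\Z$ and $Q=(0,T)\times\T$. This note concerns the Navier--Stokes--Korteweg system for a density $\rho\ge0$ and a velocity $u$ on $Q$,
\begin{equation}\label{eq:nsk}\tag{NSK}
\begin{aligned}
&\dt\rho+\dx(\rho u)=0,\\
&\dt(\rho u)+\dx(\rho u^2)-\dx(\rho^\alpha\dx u)+\dx\rho^\gamma
=\rho\,\dx\Big(\dx(\rho^\beta\dx\rho)-\frac{\beta}{2}\rho^{\beta-1}|\dx\rho|^2\Big),
\end{aligned}
\end{equation}
with the initial data
\begin{equation}\label{eq:id}\tag{ID}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0 .
\end{equation}
The capillary force on the right of \eqref{eq:nsk} equals $\dx\cK(\rho)$, where
\begin{equation}\label{eq:K}
\cK(\rho)=\rho^{\frac{\beta+3}{2}}\dx\big(\rho^{\frac{\beta-1}{2}}\dx\rho\big)
=\dx(\rho^{\beta+1}\dx\rho)-\frac{\beta+3}{2}\rho^\beta|\dx\rho|^2 .
\end{equation}

The a priori estimates come from two functionals. The first is the energy
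\[
\mathcal E=\int\Big(\frac{\rho u^2}{2}+\frac{\rho^\gamma}{\gamma-1}+\frac{\rho^\beta|\dx\rho|^2}{2}\Big)dx .
\]
The second is the BD entropy $\mathcal F$, which is the same expression with $u+\rho^{\alpha-2}\dx\rho$ in place of $u$; see Bresch and Desjardins \cite{BD} and, in one dimension, \cite{Ka,Sh}. For $\alpha>1/2$ and $\beta>-2$, both are finite at $t=0$ exactly when
\begin{equation}\label{eq:data}
\rho_0^{\alpha-\frac12}\in H^1(\T),\qquad \rho_0^{\frac\beta2+1}\in H^1(\T),\qquad \sqrt{\rho_0}\,u_0\in L^2(\T).
\end{equation}
The density $\rho_0\ge 0$ may vanish on a set of positive measure. We only leave aside the trivial case $\rho_0\equiv0$.

Germain and LeFloch \cite{GL} showed that the capillary part of the dissipation of $\mathcal F$ has the right sign precisely when $2\alpha-4\le\beta\le2\alpha-1$. They constructed weak solutions with vacuum under further conditions, which force $\alpha\le1$. Antonelli, Bresch and Spirito removed the upper bound on $\alpha$. Our aim is a simpler proof of their result, \cite[Theorem 1.2]{ABS}. Weak solutions are defined in Section \ref{sec:weak}.

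\begin{theorem}\label{teo:main}
Assume that $2\gamma\ge\alpha$ and
\begin{equation}\label{eq:range}
\alpha>\frac12,\qquad 2\alpha-3\le\beta<2\alpha-1 .
\end{equation}
For all data satisfying \eqref{eq:data}, the problem \eqref{eq:nsk}--\eqref{eq:id} has a global finite energy weak solution.
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[i)] The statement in \cite{ABS} assumes $2\gamma>\alpha$, and also $\beta>-2$, which follows from \eqref{eq:range}.
\item[ii)] The hypothesis $2\gamma\ge\alpha$ is used in one line of our proof. Appendix \ref{app}, which is not needed for Theorem \ref{teo:main}, shows that it can be dropped.
\end{itemize}
\end{remark}

The proof in \cite{ABS} has two parts. First, lower powers of $\rho$ are added to the coefficients, and global smooth solutions of the new system are obtained from a local theory and a higher-order bootstrap. Second, since the energy does not prevent $\rho u^2$ from concentrating on the vacuum, the limit is taken in a renormalized momentum equation, following \cite{LV}. This produces defect measures, which are removed by a further limit, and identifying the viscous stress takes a second renormalization with two parameters. We replace both parts.

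\emph{Approximation.} We work in mass coordinates and freeze the coefficients where $\rho<\e$. The resulting system has bounded, nondegenerate coefficients, and its stress is linear in the derivatives of the unknowns. Galerkin's method solves it directly for rough data, in a class where all our computations are legitimate. Back in the variable $x$, the solutions satisfy \eqref{eq:nsk} up to a single error of size $\e^{1/4}$.

\emph{Compactness.} We test the momentum equation with the displacement of the fluid particles times a function of the velocity. This virial identity gives
\begin{equation}\label{eq:key}
\iint_Q\rho|u|^{\frac52}\,dxdt\le C
\end{equation}
with no additional assumption on the data. Hence $\sqrt\rho\,u$ converges strongly in $L^2(Q)$, which identifies the convective term and the viscous stress at once.

Several ingredients are borrowed. Gaining space-time integrability from an entropy that is odd in $u$ is an idea of Lions, Perthame and Tadmor \cite{LPT}. It was developed in \cite{LW,CP} and, for \eqref{eq:nsk} on the line, in \cite{GL}, which is the closest antecedent of \eqref{eq:key}. In the variable $x$ our multiplier is a primitive of the density fluctuation, as in the pressure estimate of \cite{L}. The Cauchy--Schwarz inequality that closes the virial estimate is the one that bounds the remainders in \cite{ABS}, and the use of extra integrability of $u$ against the vacuum goes back to \cite{MV}. Mass coordinates are classical in this subject; see for instance \cite{Ka,LLX,GL}. What we add is the approximation scheme, and the observation that \eqref{eq:key} holds on the torus in the whole range \eqref{eq:range}.

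We mention some related results. Global strong solutions in one dimension are obtained in \cite{BH} for $\beta=2\alpha-3$ under further hypotheses, and in \cite{P} for exponents that exclude the vacuum. In three dimensions and with $\alpha=1$, weak solutions are constructed in \cite{LV} for $\beta=-1$, in \cite{AS} for $\beta=0$, and in \cite{JP} for $-1\le\beta\le0$. These three papers use renormalization. Unlike that method, ours is confined to one dimension.

\subsection*{Notations}
We write $L^p_tB$ and $H^1_tB$ for $L^p(0,T;B)$ and $H^1(0,T;B)$, and $L^2_w$ for $L^2$ with its weak topology. Positive constants $c,C$ may depend on $\alpha,\beta,\gamma,T$ and the data, but not on $\e$. We set
\begin{equation}\label{eq:exp}
\theta=\frac{\alpha+\beta+1}{2},\qquad \sigma=\frac{\beta-2\alpha+3}{2}.
\end{equation}
By \eqref{eq:range}, $0\le\sigma<1$ and $\beta+2-\theta=\sigma+\frac\alpha2>\frac14$.

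\subsection*{Organization of the paper}
Section \ref{sec:coer} contains a coercivity inequality and Section \ref{sec:weak} the definition of weak solutions. The approximate solutions are built and estimated in Section \ref{sec:app}, and the limit is taken in Section \ref{sec:proof}. Only textbook functional analysis is used without proof.

\section{A coercivity inequality}\label{sec:coer}
The next lemma is a version, in mass coordinates, of the strong coercivity of \cite{GL,ABS}. It uses the integration by parts of Bernis \cite{Be}, arranged as in \cite{JM,JP} so that the integrand becomes pointwise positive. For this reason the exponent $s$ may vary from point to point, which will allow us to freeze the coefficients. Let $\T_M=\R/M\Z$, with variable $y$.

\begin{lemma}\label{lem:coer}
Let $v,\nu,b\in H^1(\T_M)$ be positive, with $q:=\nu v_y\in H^1(\T_M)$. Assume that $b_y/b=-s\,v_y/v$ for a measurable function $s:\T_M\to[0,\sigma]$. Then
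\[
\int\nu b\,q_y\,(bq)_y\,dy\ \ge\ \frac{1-\sigma}{16}\int\nu\Big(|(bq)_y|^2+\Big|bq\,\frac{v_y}{v}\Big|^2\Big)dy .
\]
\end{lemma}

\begin{proof}
Put $\xi=\sqrt\nu\,(bq)_y$ and $\zeta=\sqrt\nu\,bq\,v_y/v$. Then $\sqrt\nu\,bq_y=\xi+s\zeta$, so the integrand on the left is $\xi^2+s\xi\zeta$. Since $q=\nu v_y$,
\[
\Big(\frac{b^2q^3}{v}\Big)_y=3(\xi+s\zeta)\zeta-(1+2s)\zeta^2=3\xi\zeta-(1-s)\zeta^2 .
\]
Subtracting one third of this derivative from the integrand turns it into
\[
s\xi^2+(1-s)\Big(\xi^2-\xi\zeta+\frac{\zeta^2}{3}\Big)\ \ge\ \frac{1-\sigma}{16}(\xi^2+\zeta^2).\qedhere
\]
\end{proof}

\section{Finite energy weak solutions}\label{sec:weak}
As the velocity is not determined on the vacuum, $\rho^{\alpha/2}\dx u$ is represented by a separate unknown $\cT$.

\begin{definition}\label{def:ws}
A triple $(\rho,u,\cT)$ with $\rho\ge0$ is a finite energy weak solution of \eqref{eq:nsk}--\eqref{eq:id} if it has the following properties, the equations being understood in $\mathcal D'(Q)$.
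\begin{itemize}
\item[$(1)$] Energy and BD bounds: $\rho\in L^\infty(Q)$ and
\begin{gather*}
\sqrt\rho\,u,\ \dx\rho^{\alpha-\frac12},\ \dx\rho^{\frac\beta2+1}\in L^\infty_tL^2,\\
\cT,\ \dx\rho^{\frac{\gamma+\alpha-1}{2}},\ \dx^2\rho^\theta\in L^2(Q),\qquad \dx\rho^{\frac\theta2}\in L^4(Q).
\end{gather*}
If $\theta=0$, both $\rho^\theta$ and $\rho^{\theta/2}$ are replaced by $\log\rho$.
\item[$(2)$] Continuity equation: $\dt\rho+\dx(\rho u)=0$.
\item[$(3)$] Momentum equation: with $G=\frac{2}{\beta+2}\dx\rho^{\frac\beta2+1}$,
\[
\dt(\rho u)+\dx\big(\rho u^2-\rho^{\frac\alpha2}\cT+\rho^\gamma\big)
=\dx^2\big(\rho^{\frac\beta2+1}G\big)-\frac{\beta+3}{2}\dx(G^2).
\]
\item[$(4)$] Viscous stress:
\[
\rho^{\frac\alpha2}\cT=\dx\big(\rho^{\alpha-\frac12}\sqrt\rho\,u\big)-\frac{2\alpha}{2\alpha-1}\sqrt\rho\,u\,\dx\rho^{\alpha-\frac12}.
\]
\item[$(5)$] Initial data: $\rho(t)\to\rho_0$ in $L^2$ and $(\rho u)(t)\to\rho_0u_0$ in $L^2_w$ as $t\to0$.
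\end{itemize}
\end{definition}

\begin{remark}
This is \cite[Definition 3.1]{ABS}, written more compactly. The energy and BD inequalities are required there with unspecified constants, so together with the integrability conditions they amount to (1). In particular, the constant factor in front of $\rho^{\alpha-2}\dx\rho$ in the effective velocity plays no role. For $\theta\ne0$ the chain rule gives $G=\frac2\theta\rho^{(\beta+2-\theta)/2}\dx\rho^{\theta/2}$, which turns (3) into the form used in \cite{ABS}.
\end{remark}

\section{The approximating system}\label{sec:app}
Throughout, $\e>0$ is small. In this section we mostly omit it from the notation. Put
\[
\rho_{0,\e}=\max(\rho_0,\e),\qquad u_{0,\e}=u_0\mathbf 1_{\{\rho_0>\e\}},\qquad M=\int\rho_{0,\e}\,dx ,
\]
so that $c\le M\le C$. Let $X_0:\R\to\R$ be the inverse of $x\mapsto\int_0^x\rho_{0,\e}$. In the mass coordinate $y$, the initial specific volume and velocity are
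\[
v_0=X_0'=\frac{1}{\rho_{0,\e}\circ X_0}\in H^1(\T_M),\qquad U_0=u_{0,\e}\circ X_0\in L^2(\T_M).
\]
For $v\in\R$ let $[v]$ be the point of the interval $[\e,1/\e]$ nearest to $v$, and define
\[
\nu(v)=[v]^{-\alpha-1},\qquad a(v)=[v]^{-\frac{\beta+5}{2}},\qquad p(v)=\max(v,\e)^{-\gamma},\qquad Z(v)=\int_{1/M}^va(\tau)\,d\tau .
\]
The approximating system, posed on $(0,T)\times\T_M$ with data $(v_0,U_0)$, is
\begin{equation}\label{eq:app}\tag{NSK$_\e$}
v_t=U_y,\qquad U_t+p(v)_y=S_y,\qquad S=\nu(v)U_y-a(v)z_{yy},\qquad z=Z(v).
\end{equation}
Without the cut-offs this is \eqref{eq:nsk} in mass coordinates; see Section \ref{sec:bounds}. From now on $\nu,a,p$ stand for $\nu(v),a(v),p(v)$.

We use two spaces of functions on $(0,T)\times\T_M$,
\[
\cW=L^2_tH^1\cap H^1_tH^{-1},\qquad \cV=L^\infty_tH^1\cap L^2_tH^2\cap H^1_tL^2 .
\]
Recall from \cite[Chapter 1]{LM} that smooth functions are dense in $\cW$ and that $\cW$ embeds continuously in $C([0,T];L^2)$. Consequently $\frac{d}{dt}\int f^2=2\langle f_t,f\rangle$ for $f\in\cW$. If $f\in\cV$, then $f_y\in\cW$. Since $H^1(\T_M)$ is an algebra, also $g(f)\in\cV$ whenever $g'$ is bounded and Lipschitz.

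\begin{proposition}\label{prop:ex}
The system \eqref{eq:app} has a solution with $v,z\in\cV$ and $U\in\cW$.
\end{proposition}

\begin{proof}
The map $Z$ is a bi-Lipschitz bijection of $\R$. So we may take $z$ as the unknown, and the first equation becomes $z_t=aU_y$. The coefficients $\nu,a,p$ are bounded Lipschitz functions of $z$, and $\nu,a$ have positive lower bounds. Let $\Pi_N$ be the projection onto trigonometric polynomials of degree at most $N$, and solve the ordinary differential equations
\[
z_t=\Pi_N(aU_y),\qquad U_t=\Pi_N(S-p)_y,\qquad (z,U)|_{t=0}=\big(\Pi_NZ(v_0),\Pi_NU_0\big).
\]
Integration by parts gives the energy identity and a cross identity, as is usual for Korteweg fluids (compare \cite{DD}):
\begin{align*}
\frac12\frac{d}{dt}\int(U^2+z_y^2)\,dy&=\int(pU_y-\nu U_y^2)\,dy,\\
\frac{d}{dt}\int Uz_y\,dy&=\int\big(az_{yy}^2-(\nu U_y-p)z_{yy}-aU_y^2\big)dy .
\end{align*}
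By Young's inequality, the first bounds $U$ and $z_y$ in $L^\infty_tL^2$ and $U_y$ in $L^2_tL^2$, uniformly in $N$. The second then bounds $z_{yy}$ in $L^2_tL^2$. By the equations, $z$ is bounded in $\cV$ and $U$ in $\cW$, and in particular the solutions exist up to time $T$.

Along a subsequence $N\to\infty$, $(z,U)$ converges weakly-$*$ in $\cV\times\cW$. By the Arzel\`a--Ascoli theorem $z$ converges uniformly, and so do $\nu,a,p$. The equations are linear in $U_y$ and $z_{yy}$, so they pass to the limit, as do the initial values. Finally, $v=Z^{-1}(z)\in\cV$ and $v_t=z_t/a=U_y$.
\end{proof}

We turn to the estimates that are uniform in $\e$. Note first that $\int v\,dy=1$ at all times, so $v(t,\cdot)$ takes the value $1/M$ somewhere. Put $q=\nu v_y$.

\begin{proposition}\label{prop:bd}
For small $\e$ we have
\begin{gather}
v\ge c,\qquad \nu\le Cv^{-\frac32},\label{eq:point}\\
\sup_t\int(U^2+q^2+z_y^2)\,dy\le C,\label{eq:sup}\\
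\iint\nu\Big(U_y^2+|p'|v_y^2+z_{yy}^2+\frac{z_y^2v_y^2}{v^2}\Big)dydt+\iint\frac{S^2}{\nu}\,dydt\le C.\label{eq:diss}
\end{gather}
\end{proposition}

\begin{proof}
Let $e(v)=\int_v^\infty p(\tau)\,d\tau\ge0$. The cut-offs are inactive at $t=0$. Hence the initial value of $\int(U^2+e(v)+q^2+z_y^2)\,dy$ is
\[
\int\Big(\rho_{0,\e}u_{0,\e}^2+\frac{\rho_{0,\e}^\gamma}{\gamma-1}+\big(\rho_{0,\e}^{2\alpha-3}+\rho_{0,\e}^\beta\big)|\dx\rho_{0,\e}|^2\Big)dx ,
\]
which is at most $C$ by \eqref{eq:data}.

\emph{Energy.} Let $P=p+az_{yy}$. From $v_t=U_y$ and $z_t=aU_y$ we get
\begin{equation}\label{eq:pot}
\frac{d}{dt}\int\Big(e(v)+\frac{z_y^2}{2}\Big)dy=-\int PU_y\,dy .
\end{equation}
Since $U_t=(\nu U_y-P)_y$, it follows that
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int\Big(\frac{U^2}{2}+e(v)+\frac{z_y^2}{2}\Big)dy=-\int\nu U_y^2\,dy .
\end{equation}
As $z(t,\cdot)$ vanishes somewhere, $|z|\le C_0$ with $C_0$ independent of $\e$. Because $\frac{\beta+5}{2}>1$, we can fix $c>0$, independent of $\e$, such that $\int_c^{1/M}\tau^{-(\beta+5)/2}d\tau>C_0$. For $\e<\min(c,M)$ this integral equals $-Z(c)$, and therefore $v>c$. Thus the cut-off at $v=\e$ is never active, and
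\[
p=v^{-\gamma},\qquad [v]=\min(v,1/\e),\qquad b:=\frac a\nu=[v]^{-\sigma}\le C .
\]
The last inequality uses $\sigma\ge0$.

\emph{BD entropy.} The function $q$ is the $y$-derivative of $\int_0^v\nu(\tau)\,d\tau\in\cV$. So $q\in\cW$ and $q_t=(\nu U_y)_y$, and $w=U-q$ solves $w_t=-P_y$. Together with \eqref{eq:pot} this gives
\begin{equation}\label{eq:bd}
\frac{d}{dt}\int\Big(\frac{w^2}{2}+e(v)+\frac{z_y^2}{2}\Big)dy=-\int Pq_y\,dy=-\int\big(\nu|p'|v_y^2+aq_yz_{yy}\big)dy .
\end{equation}
We have $a=\nu b$ and $z_y=bq$. For almost every $t$, Lemma \ref{lem:coer} applies with $s=\sigma\mathbf 1_{\{v<1/\e\}}$ and yields
\[
\int aq_yz_{yy}\,dy\ge\frac{1-\sigma}{16}\int\nu\Big(z_{yy}^2+\frac{z_y^2v_y^2}{v^2}\Big)dy .
\]
Integrate \eqref{eq:energy} and \eqref{eq:bd} in time. Since $\sigma<1$ and $S^2/\nu\le2\nu U_y^2+2b^2\nu z_{yy}^2$, we obtain \eqref{eq:sup} and \eqref{eq:diss}.

\emph{Bound on $\nu$.} From $|\nu_y|\le(\alpha+1)\nu|v_y|/v$ we get
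\[
\int\big|(\nu v^{\frac32})_y\big|\,dy\le C\int v^{\frac12}|q|\,dy\le C\Big(\int q^2\,dy\Big)^{\frac12}\le C .
\]
At a point where $v=1/M$ we have $\nu v^{3/2}=M^{\alpha-1/2}\le C$. This proves \eqref{eq:point}.
\end{proof}

The position at time $t$ of the particle with label $y$ is
\[
X(t,y)=X_0(y)+\int_0^tU(\tau,y)\,d\tau .
\]
It satisfies $X_t=U$, $X_y=v$ and $X(t,y+M)=X(t,y)+1$. The following estimate is the main step of the proof.

\begin{proposition}\label{prop:virial}
For small $\e$ we have $\displaystyle\iint|U|^{\frac52}\,dydt\le C$.
\end{proposition}

\begin{proof}
The displacement $\Psi=X-y/M$ is periodic in $y$, with $\Psi_t=U$ and $\Psi_y=v-1/M$. We have $|\Psi(0,\cdot)|\le1$, $\big|\frac{d}{dt}\int\Psi\,dy\big|\le C$ and $\int|\Psi_y|\,dy\le2$. Using also $v\ge c$, we get
\begin{equation}\label{eq:Psi}
|\Psi|\le C,\qquad|\Psi_y|\le Cv .
\end{equation}
Let $\jU=(1+U^2)^{1/2}$ and $\Phi(U)=U\jU^{1/2}$, so that
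\begin{equation}\label{eq:Phi}
U\Phi(U)\ge|U|^{\frac52},\qquad|\Phi(U)|\le\jU^{\frac32},\qquad|\Phi'(U)|\le C\jU^{\frac12},\qquad|\Phi''(U)|\le C .
\end{equation}
Testing $U_t=(S-p)_y$ with $\Psi\Phi'(U)$ gives the virial identity
\begin{equation}\label{eq:virial}
\iint U\Phi(U)\,dydt=\Big[\int\Psi\Phi(U)\,dy\Big]_{t=0}^{t=T}+\iint(S-p)\big(\Psi\Phi'(U)\big)_y\,dydt .
\end{equation}
The chain rule in time used here follows by density. Indeed, $\Psi\in H^1_tH^1$ and $\Phi''$ is bounded, so if smooth functions $U^n$ tend to $U$ in $\cW$, then $\Psi\Phi'(U^n)\rightharpoonup\Psi\Phi'(U)$ in $L^2_tH^1$ and $\Phi(U^n)\to\Phi(U)$ in $C([0,T];L^1)$.

The boundary term in \eqref{eq:virial} is bounded by \eqref{eq:sup}. To the last term we apply the Cauchy--Schwarz inequality with weight $\nu$. On one side, $\nu v^2\le Cv^{1/2}$ by \eqref{eq:point}, so
\begin{equation}\label{eq:weight}
\iint\nu\big|\big(\Psi\Phi'(U)\big)_y\big|^2\le C\iint\nu\big(v^2\jU+U_y^2\big)\le C\iint\big(v+\jU^2+\nu U_y^2\big)\le C .
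\end{equation}
On the other side, $\iint S^2/\nu\le C$ by \eqref{eq:diss}. Finally, $2\gamma\ge\alpha$ gives $p^2/\nu\le v^{\alpha+1-2\gamma}\le Cv$, so $\iint p^2/\nu\le C$ as well.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Uniform bounds}\label{sec:bounds}
For each $t$, the map $X(t,\cdot)$ is a $C^1$ diffeomorphism from $\T_M$ onto $\T$. Define
\[
(\re,\ue,S_\e)(t,X(t,y))=(1/v,\,U,\,S)(t,y).
\]
Then $dy=\re\,dx$ and $\partial_y=\re^{-1}\dx$. The density $\re$ is continuous and positive, and for almost every $t$ we have $\re(t)\in H^2$ and $\ue(t)\in H^1$. For $\psi\in C^\infty(\T)$ we have $\psi(X)\in H^1_tH^1$, and
\[
\frac{d}{dt}\int\psi(X)\,dy=\int U\psi'(X)\,dy,\qquad
\frac{d}{dt}\int U\psi(X)\,dy=\int\big(U^2+v(p-S)\big)\psi'(X)\,dy .
\]
In the variable $x$ these identities say that
\begin{equation}\label{eq:euler}
\dt\re+\dx(\re\ue)=0,\qquad\dt(\re\ue)+\dx(\re\ue^2+\re^\gamma)=\dx S_\e .
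\end{equation}
The initial values of $\re$ and $\re\ue$ are $\rho_{0,\e}$ and $\rho_0u_0\mathbf 1_{\{\rho_0>\e\}}$.

To translate the estimates, we use
\[
\nu\ge\re^{\alpha+1},\qquad a\ge\re^{\frac{\beta+5}{2}},\qquad\frac1\nu\ge c\,\re^{-\frac32},\qquad v_y=-\re^{-3}\dx\re,\qquad z_y=-a\re^{-3}\dx\re .
\]
Differentiating the last identity and using $|a_y|\le Ca|v_y|/v$, we also get
\[
a\re^{-4}|\dx^2\re|\le|z_{yy}|+C|z_yv_y|/v .
\]
Propositions \ref{prop:bd} and \ref{prop:virial} therefore give
\begin{gather}
\re\le C,\qquad\sup_t\int\Big(\re\ue^2+\big(\re^{2\alpha-3}+\re^\beta\big)|\dx\re|^2\Big)dx\le C,\label{eq:ub1}\\
\iint\Big(\re^\alpha|\dx\ue|^2+\re^{\gamma+\alpha-3}|\dx\re|^2+\re^{2\theta-2}|\dx^2\re|^2+\re^{2\theta-4}|\dx\re|^4\Big)dxdt\le C,\label{eq:ub2}\\
\iint\Big(\re|\ue|^{\frac52}+\re^{-\frac12}S_\e^2\Big)dxdt\le C.\label{eq:ub3}
\end{gather}
Since $\frac\alpha2>\frac14$ and $\beta+2-\theta>\frac14$, it follows from \eqref{eq:ub2} and $\re\le C$ that
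\begin{equation}\label{eq:ub4}
\big\|\re^{-\frac14}\big(\re^\alpha|\dx\ue|+\re^{\beta+1}|\dx^2\re|+\re^\beta|\dx\re|^2\big)\big\|_{L^2(Q)}\le C .
\end{equation}

Consider now the error in the stress,
\[
R_\e=S_\e-\re^\alpha\dx\ue-\cK(\re).
\]
On the open set $\{\re>\e\}$ no cut-off is active. There $\nu U_y=\re^\alpha\dx\ue$ and $z_y=-\re^{(\beta-1)/2}\dx\re$, so $-az_{yy}=\cK(\re)$ by \eqref{eq:K}, and $R_\e=0$. Moreover, $\re^{-1/4}R_\e$ is bounded in $L^2(Q)$ by \eqref{eq:ub3} and \eqref{eq:ub4}. Hence
\begin{equation}\label{eq:R}
\|R_\e\|_{L^2(Q)}\le C\e^{\frac14}.
\end{equation}

\subsection{Convergence lemmas}

\begin{lemma}\label{lem:AA}
Along a sequence $\e\to0$, we have $\re\to\rho$ uniformly on $[0,T]\times\T$ and $\re\ue\to m$ in $C([0,T];L^2_w)$, for some $\rho\ge0$ and $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:ub1}, $\re^{\alpha-1/2}(t)$ is bounded in $H^1$, so the functions $\re(t)$ lie in a fixed compact subset of $C(\T)$. The functions $(\re\ue)(t)$ lie in a fixed closed ball of $L^2$, which is compact in $L^2_w$. On both compact sets the topology coincides with that of $H^{-2}$. By \eqref{eq:euler}, \eqref{eq:ub1} and \eqref{eq:ub3}, $\dt\re$ and $\dt(\re\ue)$ are bounded in $L^2_tH^{-2}$. So the Arzel\`a--Ascoli theorem applies.
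\end{proof}

\begin{lemma}\label{lem:strong}
Along the same sequence, $\Lambda_\e=\sqrt{\re}\,\ue$ and $G_\e=\re^{\beta/2}\dx\re$ converge strongly in $L^2(Q)$, and their limits vanish almost everywhere on $\{\rho=0\}$.
\end{lemma}

\begin{proof}
\emph{Away from the vacuum.} Let $g_\e$ be either of the functions
\[
\re^{\alpha+\frac12}\Lambda_\e=\re^\alpha\,(\re\ue),\qquad\re^{\frac\beta2+1}G_\e=\frac{\dx\re^{\beta+2}}{\beta+2}.
\]
By \eqref{eq:ub1} and Lemma \ref{lem:AA}, $g_\e$ is bounded in $L^\infty_tL^2$ and $g_\e(t)$ converges weakly in $L^2$ for every $t$. So $g_\e$ converges strongly in $L^2_tH^{-1}$. By \eqref{eq:ub1} and \eqref{eq:ub4}, $g_\e$ is also bounded in $L^2_tW^{1,1}$. Since $W^{1,1}(\T)$ embeds compactly in $L^2(\T)$, for every $\delta>0$ we have Ehrling's inequality
\[
\|g\|_{L^2}\le\delta\|g\|_{W^{1,1}}+C_\delta\|g\|_{H^{-1}} .
\]
Thus $g_\e$ converges in $L^2(Q)$. As $\re\to\rho$ uniformly, $\Lambda_\e$ and $G_\e$ converge in $L^2(\{\rho>\kappa\})$ for every $\kappa>0$.

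\emph{Near the vacuum.} Write
\[
\Lambda_\e=\re^{\frac1{10}}\cdot\re^{\frac25}\ue,\qquad G_\e=\re^{\frac{\beta+2-\theta}{2}}\cdot\re^{\frac\theta2-1}\dx\re .
\]
The second factors are bounded in $L^{5/2}(Q)$ and in $L^4(Q)$ respectively, by \eqref{eq:ub3} and \eqref{eq:ub2}. Hence, for $0<\kappa<1$,
\[
\limsup_{\e\to0}\big(\|\Lambda_\e\|_{L^2(\{\rho\le\kappa\})}+\|G_\e\|_{L^2(\{\rho\le\kappa\})}\big)\le C\kappa^{\frac1{10}} .
\]
Since $\kappa$ is arbitrary, both sequences are Cauchy in $L^2(Q)$, and their limits vanish on $\{\rho=0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:main}}
Set $u=m/\rho$ on $\{\rho>0\}$ and $u=0$ elsewhere. For every $t$ we have $m(t)=\sqrt{\rho(t)}\,f$, where $f$ is any weak limit point of $\Lambda_\e(t)$ in $L^2$. So $m(t)=(\rho u)(t)$ and $\|(\sqrt\rho\,u)(t)\|_{L^2}\le C$ for every $t$. The limit $\Lambda$ of $\Lambda_\e$ in $L^2(Q)$ satisfies $\sqrt\rho\,\Lambda=m$ and vanishes on the vacuum, so $\Lambda=\sqrt\rho\,u$. The limit of $G_\e=\frac{2}{\beta+2}\dx\re^{\beta/2+1}$ is the function $G$ of Definition \ref{def:ws}. After one more extraction, which defines $\cT$, we have in $L^2(Q)$
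\begin{equation}\label{eq:limits}
\Lambda_\e\to\sqrt\rho\,u,\qquad G_\e\to G,\qquad\re^{\frac\alpha2}\dx\ue\rightharpoonup\cT,\qquad\dx\re^{\alpha-\frac12}\rightharpoonup\dx\rho^{\alpha-\frac12}.
\end{equation}

We check the items of Definition \ref{def:ws}. By \eqref{eq:euler} and \eqref{eq:K}, the triple $(\re,\ue,\re^{\alpha/2}\dx\ue)$ satisfies (2), and it satisfies (3) with the extra term $\dx R_\e$ on the right. It satisfies (4) by the product rule. All positive powers of $\re$ converge uniformly. Hence \eqref{eq:R} and \eqref{eq:limits} allow us to pass to the limit in every term, and (2), (3), (4) hold. Item (5) follows from Lemma \ref{lem:AA}, because $\re(0)\to\rho_0$ and $(\re\ue)(0)\to\rho_0u_0$ in $L^2$.

Item (1) follows from \eqref{eq:ub1} and \eqref{eq:ub2} by weak lower semicontinuity, provided that the powers of $\re$ occurring in it converge in $\mathcal D'(Q)$ to those of $\rho$. This is clear unless $\theta\le0$. In that case let $h_\e=\re^{\theta/2}$, or $h_\e=\log\re$ if $\theta=0$. Since $\re(t,\cdot)$ takes the value $M$, \eqref{eq:ub2} bounds $h_\e$ in $L^4_tW^{1,4}$. By Fatou's lemma, $\rho>0$ almost everywhere. So $h_\e$ and $h_\e^2$ converge almost everywhere to the corresponding functions of $\rho$. Being bounded in $L^2(Q)$, they converge in $L^1(Q)$, as required.

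Finally, neither the Galerkin solutions nor the smallness condition on $\e$ depend on $T$. Making each extraction diagonally over $T=1,2,\dots$ gives one solution for all $t\ge0$. \qed

\appendix
\section{Arbitrary pressure exponents}\label{app}

\begin{theorem}\label{teo:gamma}
Theorem \ref{teo:main} holds for every $\gamma>1$, without the hypothesis $2\gamma\ge\alpha$.
\end{theorem}

\begin{proof}
The hypothesis served only to bound the pressure term in \eqref{eq:virial}, so it suffices to prove Proposition \ref{prop:virial} without it. We replace $\Phi$ by the weak entropy of the Euler equations that it generates, as in \cite{LPT}. Put
\[
\ell(v)=\frac{2\sqrt\gamma}{\gamma-1}\,v^{-\frac{\gamma-1}{2}},\qquad\lambda=\frac{3-\gamma}{2(\gamma-1)}>-1 .
\]
For $v\ge c$ we have $(\ell')^2=-p'$, $\ell\ell''=2(\lambda+1)(\ell')^2$ and $\ell+v|\ell'|\le C$. Let $\omega$ be the probability measure on $(-1,1)$ proportional to $(1-r^2)^\lambda dr$, and define
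\[
\eta(v,U)=\int\Phi(U+r\ell)\,d\omega(r),\qquad F(v,U)=-\ell'\int r\,\Phi(U+r\ell)\,d\omega(r).
\]
Clearly $F_U=-\eta_v$. An integration by parts in $r$ gives
\[
\ell''\int r\,\Phi(U+r\ell)\,d\omega=(\ell')^2\int(1-r^2)\,\Phi'(U+r\ell)\,d\omega ,
\]
and hence $F_v=-(\ell')^2\eta_U=p'\eta_U$. Along the solution we therefore have $\eta_vv_t-\eta_U\,p(v)_y=-F_y$. Testing the momentum equation with $\Psi\eta_U$, and justifying the chain rule as for \eqref{eq:virial}, we find
\[
\iint U\eta\,dydt=\Big[\int\Psi\eta\,dy\Big]_{t=0}^{t=T}-\iint\Psi_yF\,dydt+\iint S\,(\Psi\eta_U)_y\,dydt .
\]
By \eqref{eq:Psi}, \eqref{eq:Phi} and the properties of $\ell$,
\begin{gather*}
|U\eta-U\Phi(U)|+|\Psi\eta|+|\Psi_yF|\le C\jU^{\frac32},\\
|(\Psi\eta_U)_y|^2\le C\big(v^2\jU+U_y^2+|p'|v_y^2\big).
\end{gather*}
The terms in the first line are controlled by \eqref{eq:sup}. The second line, \eqref{eq:weight} and \eqref{eq:diss} give $\iint\nu|(\Psi\eta_U)_y|^2\le C$. Since $\iint S^2/\nu\le C$, we conclude that $\iint U\Phi(U)\le C$.
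\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} P. Antonelli, D. Bresch and S. Spirito, \emph{Global weak solutions of the Navier--Stokes--Korteweg equations in one dimension}, arXiv:2502.17147 (2025).

\bibitem{AS} P. Antonelli and S. Spirito, \emph{Global existence of weak solutions to the Navier--Stokes--Korteweg equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{39} (2022), 171--200.

\bibitem{Be} F. Bernis, \emph{Integral inequalities with applications to nonlinear degenerate parabolic equations}, in: T.~S. Angell et al. (eds.), Nonlinear Problems in Applied Mathematics, SIAM, Philadelphia, 1996.

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. \textbf{238} (2003), 211--223.

\bibitem{BH} C. Burtea and B. Haspot, \emph{Existence of global strong solution for the Navier--Stokes--Korteweg system in one dimension for strongly degenerate viscosity coefficients}, Pure Appl. Anal. \textbf{4} (2022), 449--485.

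\bibitem{CP} G.-Q. Chen and M. Perepelitsa, \emph{Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow}, Comm. Pure Appl. Math. \textbf{63} (2010), 1469--1504.

\bibitem{DD} R. Danchin and B. Desjardins, \emph{Existence of solutions for compressible fluid models of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 97--133.

\bibitem{GL} P. Germain and P.~G. LeFloch, \emph{Finite energy method for compressible fluids: the Navier--Stokes--Korteweg model}, Comm. Pure Appl. Math. \textbf{69} (2016), 3--61.

\bibitem{JM} A. J\"ungel and D. Matthes, \emph{An algorithmic construction of entropies in higher-order nonlinear PDEs}, Nonlinearity \textbf{19} (2006), 633--659.

\bibitem{JP} A. J\"ungel and F. Philipp, \emph{Global existence analysis for a class of compressible Navier--Stokes--Korteweg equations}, arXiv:2608.14044 (2026).

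\bibitem{Ka} Ya.~I. Kanel', \emph{On a model system of equations of one-dimensional gas motion}, Differential Equations \textbf{4} (1968), 374--380.

\bibitem{LV} I. Lacroix-Violet and A. Vasseur, \emph{Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit}, J. Math. Pures Appl. \textbf{114} (2018), 191--210.

\bibitem{LW} P.~G. LeFloch and M. Westdickenberg, \emph{Finite energy solutions to the isentropic Euler equations with geometric effects}, J. Math. Pures Appl. \textbf{88} (2007), 389--429.

\bibitem{LLX} H.-L. Li, J. Li and Z. Xin, \emph{Vanishing of vacuum states and blow-up phenomena of the compressible Navier--Stokes equations}, Comm. Math. Phys. \textbf{281} (2008), 401--444.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer, 1972.

\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

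\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, \emph{Kinetic formulation of the isentropic gas dynamics and $p$-systems}, Comm. Math. Phys. \textbf{163} (1994), 415--431.

\bibitem{MV} A. Mellet and A. Vasseur, \emph{On the barotropic compressible Navier--Stokes equations}, Comm. Partial Differential Equations \textbf{32} (2007), 431--452.

\bibitem{P} L. Pescatore, \emph{Global unique solvability of the 1D stochastic Navier--Stokes--Korteweg equations}, arXiv:2603.24398 (2026).

\bibitem{Sh} V.~V. Shelukhin, \emph{On the structure of generalized solutions of the one-dimensional equations of a polytropic viscous gas}, J. Appl. Math. Mech. \textbf{48} (1984), 665--672.

\end{thebibliography}
\end{document}
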